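\documentclass[english,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bV}{\mathbb{V}}
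\newcommand{\bA}{\mathbb{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\con}{\mathbin{\lrcorner}}

\title[Relative deformation of K\"ahler manifolds]{Deformation of K\"ahler manifolds relative to projective subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact K\"ahler manifold whose canonical or anticanonical bundle is nef is now known to be a limit of projective manifolds. We show that the approximation can be made without changing the complex structure near a given projective subvariety, and that the canonical bundle only needs to be nef outside this subvariety. In particular, the Kodaira problem has a positive answer when the canonical bundle is nef outside an analytic subset of dimension at most two. By Voisin's example, two cannot be replaced by three.
\end{abstract}

\maketitle

\tableofcontents

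\section{Introduction}

Voisin \cite{Voi04} constructed compact K\"ahler manifolds that cannot be deformed to projective ones. Cao \cite{Cao15} asked whether a sign condition on the canonical bundle excludes such examples. He proved that a compact K\"ahler manifold $X$ has arbitrarily small projective deformations if $-K_X$ is hermitian semipositive, if $X$ has a real analytic metric of nonpositive bisectional curvature, or if $T_X$ is nef.

His question has since been answered. Matsumura, Wang, Wu and Zhang \cite[Corollary 1.7]{MWWZ}, using \cite{NW}, treated the case where $-K_X$ is nef. Bakker, Guenancia and Lehn \cite{BGL22} treated log terminal varieties with numerically trivial canonical class. Hacon and Wang \cite{HW26b} proved Peternell's conjecture that varieties with canonical singularities and nef canonical class can be approximated.

These theorems do not pass to blow-ups, and Voisin's first examples are blow-ups of tori. In this article we show that nefness of the canonical bundle is only needed away from an algebraic locus, near which nothing has to be deformed.

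\begin{defn}
A \emph{Moishezon subset} of a compact complex space is a closed analytic subset, possibly empty, whose irreducible components are Moishezon. A line bundle on a compact K\"ahler manifold $(X,\omega)$ is \emph{nef outside} an analytic subset $Z$ if, for every $\epsilon>0$, it has a singular hermitian metric which is smooth on $X\setminus Z$ and whose curvature current is $\geq-\epsilon\omega$.
\end{defn}

\begin{defn}
Let $Z$ be an analytic subset of a normal compact variety $Y$. A \emph{deformation of $Y$ relative to $Z$} is a locally trivial deformation $\mathcal Y\to\Delta$ over a polydisc, with an open embedding $O\times\Delta\to\mathcal Y$ over $\Delta$ which extends the inclusion of a neighbourhood $O\subset Y$ of $Z$. Thus $Z$ is a subset of every fibre.

We say that $Y$ is \emph{approximable relative to $Z$} in $0$ steps if it is projective. It is so in $k+1$ steps if it has a deformation relative to $Z$ whose fibres $Y_{t_i}$, for some sequence $t_i\to0$, are approximable relative to $Z$ in $k$ steps. We usually omit the number of steps.
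\end{defn}

Our main result is the following.

\begin{main}
Let $X$ be a compact K\"ahler manifold and $Z\subset X$ a Moishezon subset. Assume one of the following conditions.
\begin{enumerate}
\item $K_X$ is nef outside $Z$.
\item There are a compact K\"ahler manifold $X'$ with $-K_{X'}$ nef and a bimeromorphic map $X\dashrightarrow X'$ which is an open embedding on $X\setminus Z$. This holds in particular if $-K_X$ is nef.
\end{enumerate}
Then $X$ is approximable relative to $Z$. In particular, the complex structure $J$ of $X$ is a $C^\infty$ limit of projective complex structures, each of which equals $J$ on some neighbourhood of $Z$, and $X$ has a deformation $\mathcal X\to\Delta$ with projective fibres $X_{t_i}$, $t_i\to0$.
\end{main}

The three cases of \cite{Cao15}, and more generally the manifolds with $K_X$ or $-K_X$ nef, correspond to $Z=\emptyset$. The hypothesis on $Z$ is necessary for the relative statement, since the conclusion embeds $Z$ in a projective manifold. For the Kodaira problem itself we obtain a sharp bound.

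\begin{cor}\label{dimtwo}
Let $X$ be a compact K\"ahler manifold such that $K_X$ is nef outside an analytic subset of dimension at most $2$. Then $X$ has arbitrarily small projective deformations.
\end{cor}

The fourfold of \cite{Voi04} is a modification of a torus, so its canonical bundle is nef outside a subset of dimension $3$. For $\dim X=3$, Corollary \ref{dimtwo} is the non-uniruled case of Lin's theorem \cite{Lin24}. The idea of deforming a minimal model trivially near the locus where it differs from $X$ is due to Lin, who carried it out for curves in threefolds \cite{Lin17,Lin24}. Our task is to construct such deformations in all dimensions.

\medskip
\noindent\textbf{Conditions} $(*)$: $Y$ is a normal compact K\"ahler variety with log terminal singularities, $f:Y\to B$ is a surjective morphism with connected fibres onto a normal projective variety, and $mK_Y\simeq f^*A$ for some $m>0$ and some line bundle $A$ on $B$.

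\begin{thm}\label{relative}
If $f:Y\to B$ satisfies Conditions $(*)$, then $Y$ is approximable relative to every Moishezon subset $Z\subset Y$.
\end{thm}

For $Z=\emptyset$ and canonical singularities this is contained in \cite[Theorem 1.4]{HW26b}, which also gives density of the projective fibres. The proof there combines twists by vertical vector fields with Poisson deformations defined by a K\"ahler class. The latter move projective subvarieties in general, already on a torus, so we proceed differently.

By the decomposition theorem, a general fibre of $f$ is covered by a product of a torus, a projective variety and some non-projective symplectic varieties. We show that the last factors do not vary with the fibre. They give either a fibration of $Y$ over a larger projective base, or a morphism $Y\to W$ to a symplectic variety without curves. In the second case $Z$ has finite image in $W$, and the locally trivial deformations of $W$ lift to $Y$.

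There remains the torus factor. We replace its real polarization by a rational one, as in \cite{CHL19}, but we keep its polarizable part unchanged. This gives an algebraic family $\cJ$ of abelian varieties. The fibre product of $\cJ$ with a finite cover of $Y$ carries a real Poincar\'e class which is already rational over $Z$. We reglue $Y$ away from $Z$ by flows of commuting vector fields, so that a nearby rational class becomes of type $(1,1)$ modulo classes from $Y$. This forces the new variety to be projective. Regluing by translations goes back to Kodaira and is also used in \cite{CHL19,Lin24,HW26b}. Our cocycles live on $Y$ rather than on $B$, so they also change the fibres.

Section 2 states the results that we quote and proves three lemmas. Theorems \ref{bpf}--\ref{antinef} are taken from recent preprints, and our results depend on them. Sections 3 and 4 treat the symplectic factors and the torus factor. The three statements above are proved in Section 5.

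\section{Preliminaries}

Varieties are reduced and irreducible. Resolutions are projective, and the functorial resolution has the property that group actions and local vector fields lift to it. Normal finite covers and finite quotients of normal compact K\"ahler varieties are K\"ahler \cite{Var89}. A compact K\"ahler variety with rational singularities stays K\"ahler under small deformations \cite[Proposition 5]{Nam01}, and it is projective if it is Moishezon \cite{Nam02}.

For compact spaces in Fujiki's class, the Douady space has countably many irreducible components, all compact \cite{Fuj79,Fuj82}, and Deligne's mixed Hodge theory is available \cite{Fuj80}. A set is \emph{negligible} if it has Lebesgue measure zero, and ``almost every'' refers to this notion.

\begin{thm}[{\cite[Theorems A and B]{BGL22}}]\label{bgl}
Let $F$ be a compact K\"ahler variety with log terminal singularities and numerically trivial canonical class.

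$(i)$ Some finite quasi-\'etale cover of $F$ is a product of a torus, of irreducible Calabi--Yau varieties and of irreducible symplectic varieties.

$(ii)$ $F$ has a locally trivial deformation over a polydisc with projective fibres arbitrarily close to the origin.
\end{thm}

The irreducible factors and their quasi-\'etale covers have no reflexive $1$-forms and no vector fields. Every quasi-\'etale cover of the product is dominated by a product of quasi-\'etale covers of the factors. We count two-dimensional irreducible factors as symplectic, so the Calabi--Yau factors have no $2$-forms and are projective.

The next statement is a case of the transcendental base-point-free theorem.

\begin{thm}[\cite{HX26}]\label{bpf}
Let $S$ be a compact K\"ahler variety with log terminal singularities and trivial canonical class. Every nef and big $(1,1)$-class on $S$ is the pull-back of a K\"ahler class by a bimeromorphic morphism onto a normal compact K\"ahler variety.
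\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{OAIc}}]\label{genab}
Let $X$ be a compact K\"ahler manifold with $K_X$ pseudo-effective and let $M$ be a nef line bundle. There is a smooth K\"ahler modification $\mu:X'\to X$ such that the positive part of the divisorial Zariski decomposition of $\mu^*c_1(K_X+M)$ is the class of a semiample $\bQ$-line bundle.
\end{thm}

\begin{thm}[{\cite{HW26a}, \cite[Theorem 1.3]{HL26}, based on \cite{OAIa,OAIb}}]\label{mmp}
Let $X$ be a compact K\"ahler manifold with $K_X$ pseudo-effective. A finite sequence of $K$-negative divisorial contractions and flips leads from $X$ to a compact K\"ahler variety $Y$ with terminal singularities and $K_Y$ semiample.
\end{thm}

\begin{thm}[{\cite[Corollary 1.6]{MWWZ}}]\label{antinef}
A compact K\"ahler manifold with nef anticanonical bundle is the fibre bundle associated with a representation $\pi_1(Y)\to\Aut(R)$, where $Y$ is a compact K\"ahler manifold with $c_1(Y)_\bR=0$ and $R$ is a rationally connected projective manifold.
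\end{thm}

We also use a standard property of the negative part $N_\sigma$ (cf.\ \cite[Lemma 2.4]{HL26}). If $\mu:X\to Y$ is a resolution of a normal compact K\"ahler variety, $\alpha$ is nef on $Y$ and $E\geq0$ is $\mu$-exceptional, then
\begin{equation}\label{negpart}
N_\sigma(\mu^*\alpha+E)=E .
\end{equation}

Images of Moishezon subsets are Moishezon. So are their inverse images by projective morphisms, and hence, by Hironaka's Chow lemma, by generically finite surjective morphisms of compact varieties. Two points of a connected Moishezon subset are joined by a chain of curves. Curves are always compact.

\begin{lemme}\label{rigid}
Let $Y'\to Y$ be a generically finite surjective morphism of degree $k$ between normal compact varieties, and let $u:Y'\to V$ be a morphism contracting every curve. Then the $k$ values of $u$ define a morphism $Y\to\Sym^kV$. In particular, a meromorphic map from a normal compact variety to a compact variety without curves is holomorphic.
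\end{lemme}

\begin{proof}
The fibres of $Y'\to Y$ are Moishezon, so $u$ contracts their connected components. It therefore factors through the Stein factorization, which is a finite cover of the normal variety $Y$. For the last assertion, take for $Y'$ the normalized graph.
\end{proof}

The following criterion is essentially due to Fujiki \cite{Fuj83}.

\begin{lemme}\label{fujiki}
Let $g:X\to V$ be a surjective morphism with connected fibres from a compact K\"ahler manifold to a projective variety. Suppose that the fibre $R$ over some regular value in $V_\reg$ is Moishezon and has no holomorphic $1$-forms. Then $X$ is projective.
\end{lemme}

\begin{proof}
After modifications away from $R$, we may assume $V$ smooth. The manifold $R$ is projective; let $e$ be its dimension. The image of $H^2(X,\bQ)$ in $H^2(R,\bQ)$ is a sub-Hodge structure, so it is stable under the projection onto the Hodge classes. This projection preserves degrees on curves, hence sends K\"ahler classes to ample real classes. So some $\alpha\in H^2(X,\bQ)$ is ample on $R$.

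The holomorphic form $\alpha^{2,0}$ is exact on $R$, hence on every smooth fibre, and so it vanishes on these fibres. As they have no $1$-forms, $\alpha^{2,0}$ is the pull-back of a form on the set of regular values. This form is a constant multiple of $g_*(\alpha^{2,0}\wedge\omega^e)$, with $\omega$ a K\"ahler form, so it extends to $V$. Thus $\alpha=\alpha_0+g^*\delta$, with $\alpha_0$ of type $(1,1)$ and $\delta\in H^2(V,\bR)$. Put $c=(e+1)\int_R\alpha^e$. Then $g_*(\alpha^{e+1})=g_*(\alpha_0^{e+1})+c\delta$. The class $\alpha-c^{-1}g^*g_*(\alpha^{e+1})$ is therefore rational, of type $(1,1)$ and ample on $R$. So $X$ is Moishezon, hence projective.
\end{proof}

\begin{lemme}\label{torsion}
Let $r:V\to Y$ be a surjective morphism with connected fibres between normal compact varieties. If $Y$ has rational singularities, then $R^1r_*\cO_V$ is torsion-free.
\end{lemme}

\begin{proof}
Choose resolutions $\nu:Y'\to Y$ and $V'\to V$ such that $r$ lifts to $r':V'\to Y'$. Since $R^1\nu_*\cO_{Y'}=0$, the Leray spectral sequences embed $R^1r_*\cO_V$ in $\nu_*R^1r'_*\cO_{V'}$. So we may assume $V$ and $Y$ smooth.

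We work over the germ of $Y$ at a point $y$. Let $a\in(R^1r_*\cO_V)_y$ be supported on a proper analytic subset $D$. For $t\in\bC$, the line bundle $L_t=\exp(ta)$ is trivial locally over the complement of $D$. A generator of the invertible sheaf $(r_*L_t)^{**}$ gives a meromorphic section of $L_t$ whose divisor lies in $r^{-1}(D)$. Hence the $L_t$ fall into countably many isomorphism classes. The kernel of $\exp$ is a quotient of $H^1(r^{-1}(y),\mathbb Z)$, which is countable. Thus $\bC a$ is countable and $a=0$.
\end{proof}

\section{Deformation along the symplectic factors}

In Sections 3 and 4, $f:Y\to B$ satisfies Conditions $(*)$. We fix a K\"ahler form $\omega$ on $Y$ and put $n=\dim Y$, $d=n-\dim B$. Choose a smooth dense Zariski open set $B^\circ\subset B$ such that $f$ is a submersion on $Y^\circ=Y_\reg\cap f^{-1}(B^\circ)$, and such that for $b\in B^\circ$ the fibre $F_b$ is log terminal with regular locus $F_b\cap Y^\circ$. Then $mK_{F_b}$ is trivial. For each $b\in B^\circ$, Theorem \ref{bgl} gives a quasi-\'etale cover
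\begin{equation}\label{decomp}
T_b\times P_b\times S_{b,1}\times\dots\times S_{b,l_b}\longrightarrow F_b .
\end{equation}
Here $T_b$ is a torus, $P_b$ is the product of the projective irreducible factors, and the $S_{b,j}$ are non-projective irreducible symplectic varieties. These covers are chosen separately for each $b$.

Over a small open set $U\subset B$, the bundle $mK_Y$ has a generator $\Omega$. We denote by $\mu=|\Omega|^{2/m}$ the associated measure. It is a smooth positive volume form on the regular locus. As $Y$ is log terminal, $\mu$ has finite mass after shrinking $U$. A holomorphic vector field defined outside a proper analytic subset, and locally $L^2$ for $\omega$ and $\mu$, extends across this subset in $Y_\reg$. By normality it then extends to a section of $T_Y$.

\begin{lemme}\label{dichotomy}
A non-projective irreducible symplectic variety $S$ is of one of the following two types.

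\emph{Parabolic:} there is a nonconstant morphism from $S$ to a projective variety which contracts every curve.

\emph{Elliptic:} every morphism from $S$ to a projective variety is constant, and there is a bimeromorphic morphism from $S$ onto a normal compact K\"ahler variety without curves.
\end{lemme}

\begin{proof}
By \cite{BL22}, $H^2(S,\bQ)$ carries the Beauville--Bogomolov form $q_S$. It has signature $(1,h^{1,1}-1)$ on $H^{1,1}(S,\bR)$, it is positive on K\"ahler classes, and $\int_S\alpha^{\dim S}$ is a positive multiple of $q_S(\alpha)^{\dim S/2}$. By the projectivity criterion of \cite{BL22}, $q_S$ is negative semidefinite on the space $\NS$ of rational $(1,1)$-classes. The degree on a curve is given by $q_S(\gamma,\cdot)$ for some $\gamma\in\NS$.

Choose a nonzero class $\ell$ in the closure of the positive cone, orthogonal to $\NS$. If $q_S|_{\NS}$ is degenerate we take $\ell\in\NS$, and otherwise we take $q_S(\ell)>0$. Then $\ell$ has degree zero on every curve.

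We claim that $\ell$ is nef. Let $\kappa$ be a K\"ahler class and $s\geq0$. If $\kappa+s\ell$ is nef, then it is big, because $q_S(\kappa+s\ell)>0$. It is positive on curves, so the morphism of Theorem \ref{bpf} is an isomorphism and $\kappa+s\ell$ is K\"ahler. The set of $s\geq0$ for which this class is K\"ahler is thus open and closed. Letting $s\to\infty$ proves the claim.

In the degenerate case, a multiple of $\ell$ is the class of a line bundle $M$. The canonical divisor of a resolution of $S$ is effective and exceptional. By Theorem \ref{genab} and \eqref{negpart}, the pull-back of $M$ to some resolution is numerically equivalent to a semiample $\bQ$-line bundle. This resolution has no $1$-forms, so $M$ is semiample and $S$ is parabolic.

In the definite case, apply Theorem \ref{bpf} to $\ell$. A curve in the target would be the image of a curve in $S$ of positive $\ell$-degree, so there is none. A nonconstant morphism to a projective variety would give a nonzero nef class in $\NS$, which has $q_S\geq0$. So $S$ is elliptic.
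\end{proof}

The isotriviality in the next proposition is of the kind found by Campana \cite{Cam06} for families of hyperk\"ahler manifolds.

\begin{prop}\label{isotrivial}
Let $\Sigma\subset B^\circ$ be non-negligible and let $e>0$. For each $b\in\Sigma$, let $S_b$ be a product of some of the $S_{b,j}$, of dimension $e$. Then there are a compact subvariety $\cC$ of the Douady space of $Y$, with normalized universal family $\cU\to\cC$, and a normal compact variety $L$, with the following properties.

$(i)$ The map $\cU\to Y$ is surjective and generically finite. A general member of $\cC$ lies in a fibre of $f$, meets $\Sing Y$ in codimension at least two, and has normalization $L$.

$(ii)$ For some $b\in\Sigma$ there is a quasi-\'etale cover $S_b\to L$, and $L_\reg$ carries a symplectic form $\sigma_L$.

$(iii)$ There is a finite group $G\subset\Aut(L,\sigma_L)$ acting on a compact variety $C$, such that $\cU\to\cC$ is bimeromorphic to $(L\times C)/G\to C/G$.
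\end{prop}

\begin{proof}
Call \emph{leaf} the image in $Y$ of $S_b\times\{y\}$, where $b\in\Sigma$ and $y$ is a general point of the product of the other factors in \eqref{decomp}. The open subset $S^\circ\subset S_b\times\{y\}$ which maps to $Y_\reg$ has a complement of codimension at least two. The map $S^\circ\to Y_\reg$ is an immersion, and its normal bundle is an extension of two trivial bundles.

By Fubini's theorem, the leaves cover a non-negligible set. By countability, the same is true of the leaves belonging to some compact subvariety $\cC$ of the Douady space. Choose $\cC$ of minimal dimension. Then the leaves are Zariski dense in $\cC$, and $\cU\to Y$ is surjective. Over a smooth dense Zariski open set $\cC^\circ$, the map $\cU\to\cC$ is flat, its fibres are the normalizations of the members, and the members lie in fibres of $f$ and meet $\Sing Y$ in codimension at least two. Fix a leaf $c\in\cC^\circ$, coming from $S_b\times\{y\}$, and put $L=\cU_c$.

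Let $X\to Y$ be a resolution. A holomorphic $2$-form on $X$ induces on $S_b$ a linear combination of the symplectic forms of its factors. Suppose that the coefficient of $S_{b,j}$ were zero for all forms. Then the image of $H^2(X,\bR)$ in the cohomology of a suitable resolution of $S_{b,j}$ would be of type $(1,1)$. This image is defined over $\bQ$ and contains a big class, so $S_{b,j}$ would be Moishezon, hence projective. Consequently a general $2$-form $\sigma$ on $X$ is symplectic on $S^\circ$. It follows that $S_b\to L$ is quasi-\'etale and that $\sigma$ induces a symplectic form $\sigma_L$. This proves $(ii)$.

Let $\cU'$ be the set of points over $\cC^\circ$ which map to $Y_\reg$ and at which $\cU\to\cC$ is smooth. Its complement has codimension at least two in every fibre. On $\cU'$, consider $\sigma^{e/2}$ as a section of the relative canonical bundle, and let $D$ be the closure of its zero divisor. A nonempty fibre of $D\to\cC^\circ$ has dimension at least $e-1$, whereas $D\cap L\cap\cU'=\emptyset$. So $D$ misses the fibres near $c$. Coordinate vector fields of $\cC$ near $c$ have therefore unique lifts to $\cU'$ which are $\sigma$-orthogonal to the fibres. They extend to $\cU$ by normality, and their flows trivialize $\cU\to\cC$ near $c$.

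This trivialization maps $T_c\cC$ to the space of sections of the normal bundle of $S^\circ$. The map is injective, since a tangent vector to the Douady space at a reduced subvariety is determined on a dense open subset. Holomorphic functions on $S^\circ$ are constant, so $\dim\cC\leq n-e$. Hence $\cU\to Y$ is generically finite, and $\cU$ is in Fujiki's class.

Consider now the graphs of isomorphisms $L\to\cU_{c'}$, $c'\in\cC^\circ$. They form a constructible subset of each component of the Douady space of $L\times\cU$. Some irreducible component of this set dominates $\cC$; let $C$ be its closure. This completes $(i)$. Since $L$ has no vector fields, $\Aut(L)$ is discrete and countable, and $C$ is generically finite over $\cC$. Let $G\subset\Aut(L)$ be the stabilizer of $C$. Two points of $C$ over a very general point of $\cC$ differ by some $g\in\Aut(L)$. By countability $C\cap Cg$ dominates $\cC$, so $g\in G$. Thus $G$ acts simply transitively on the general fibre of $C\dashrightarrow\cC$. Finally, $\sigma$ is closed, so its restriction to $L\times\{z\}$ is independent of the general point $z\in C$. Hence $G$ preserves $\sigma_L$.
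\end{proof}

\begin{prop}\label{parabolic}
Suppose that \eqref{decomp} has a parabolic factor for a non-negligible set of $b$. Then $Y$ satisfies Conditions $(*)$ over a base of larger dimension than $B$.
\end{prop}

\begin{proof}
Apply Proposition \ref{isotrivial}, taking for $S_b$ a parabolic factor of a fixed dimension. For some $b$ we obtain a dominant generically finite map $S_b\times C\dashrightarrow Y$. Let $Y'$ be its normalized graph. The morphism $Y'\to S_b\to V$ given by Lemma \ref{dichotomy}, with $V$ projective, contracts every curve. By Lemma \ref{rigid} it defines a morphism $Y\to\Sym^kV$. This morphism is nonconstant on a general member of $\cC$, hence on a general fibre of $f$. The Stein factorization of $Y\to B\times\Sym^kV$ is the required fibration.
\end{proof}

\begin{prop}\label{elliptic}
Suppose that \eqref{decomp} has no parabolic factor for almost every $b$, and that $l_b>0$ for a non-negligible set of $b$. Let $Z\subset Y$ be a Moishezon subset. Then $Y$ has a deformation relative to $Z$ whose fibres $Y_{t_i}$, for some $t_i\to0$, satisfy Conditions $(*)$ over bases of larger dimension than $B$.
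\end{prop}

\begin{proof}
Put $S_b=\prod_jS_{b,j}$, and let $e>0$ be the largest value taken by $\dim S_b$ on a non-negligible set. We apply Proposition \ref{isotrivial} to the set of $b$ for which $\dim S_b=e$ and all the $S_{b,j}$ are elliptic.

\medskip
\textbf{Step 1}: The map $\cU\to Y$ is bimeromorphic.

A quasi-\'etale cover of an elliptic factor has no nonconstant morphism to a torus, because it has no $1$-forms. Nor has it one to a projective variety $V$, because this would give a nonconstant morphism from the factor to some $\Sym^kV$. Every quasi-\'etale cover of $L$ is dominated by a product of such covers, so it has the same two properties.

Let $x\in Y^\circ$ be outside a suitable negligible set, and put $b=f(x)$. Then $\dim S_b\leq e$, and all members of $\cC$ through $x$ are general in the sense of $(i)$. Fix a point $(y,s)\in(T_b\times P_b)\times S_b$ over $x$. The inverse image of a member through $x$ has a component through $(y,s)$ whose normalization is a quasi-\'etale cover of $L$. Its projection to $T_b\times P_b$ is constant, so it equals $\{y\}\times S_b$ by dimension. Hence only one member passes through $x$.

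\medskip
\textbf{Step 2}: Construction of a morphism $h:Y\to W$.

Let $S=S_b$ be as in $(ii)$. By Lemma \ref{dichotomy}, there is a bimeromorphic morphism $S\to S'$ onto a normal compact K\"ahler variety without curves. Let $S''\to L/G$ be the Galois closure of $S\to L/G$, and let $S''\to W''\to S'$ be the Stein factorization. The variety $W''$ is K\"ahler and has no curves. By Lemma \ref{rigid} the Galois group acts holomorphically on it. The quotient $W$ is a normal compact K\"ahler variety without curves, bimeromorphic to $L/G$. By Step 1 and Lemma \ref{rigid}, we obtain morphisms
$$L\to L/G\to W\qquad\text{and}\qquad h:Y\to W .$$
The restriction of $h$ to a general member of $\cC$ is the map $L\to W$.

Since $G$ preserves $\sigma_L$, the map $L\to W$ is \'etale outside a subset of codimension at least two of $W$. The form $\sigma_L^{e/2}$ descends to a generator $\tau$ of $K_W$, which is square integrable. So $W$ has canonical singularities and trivial canonical class. Also $H^1(W,\cO_W)=0$, as $S$ dominates $W$.

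\medskip
\textbf{Step 3}: Local vector fields of $W$ lift to $Y$.

Let $v$ be a vector field on an open set $O\subset W$. Outside a proper analytic subset of $h^{-1}(O)$, it has a unique lift $\wt v$ tangent to the members of $\cC$. We prove that $\wt v$ is $L^2$ on $h^{-1}(O')\cap f^{-1}(U)$, for $O'\Subset O$ and $U\subset B$ small.

For general $z\in C$, let $j_z:L\to Y$ be the corresponding map, and let $C_U$ be the set of those $z$ with $f(j_z(L))\in U$. The pull-back of $\Omega$ to $L\times C_U$ is holomorphic outside a set of codimension at least two in each general slice $L\times\{z\}$. It is therefore the product of $\tau^m$ and a pluricanonical form in the variable $z$. So $\mu$ pulls back to $|\tau|^2\otimes\nu$, where $\nu$ is a finite measure on $C_U$.

Let $(\wh L,\omega_{\wh L})$ be a K\"ahler resolution of $L$ dominating a resolution of $W$. By \cite[Corollary 1.8]{KS21}, the $(e-1)$-form $v\con\tau$ pulls back to a holomorphic form $u$ on the inverse image of $O$ in $\wh L$. Over $O'$ we have, up to a universal constant,
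$$|\wt v|^2_\omega\,|\tau|^2=|j_z^*\omega\wedge u\wedge\overline u|\leq C_1\,j_z^*\omega\wedge\omega_{\wh L}^{e-1},$$
with $C_1$ independent of $z$. The integral of the right-hand side over $\wh L$ is an intersection number independent of $z$. Integrating against $\nu$ gives the $L^2$ bound. Thus $v\mapsto\wt v$ is an $\cO_W$-linear map $T_W\to h_*T_Y$, whose values are tangent to the fibres of $f$.

\medskip
\textbf{Step 4}: Conclusion.

Let $\mathcal W\to\Delta$ be the deformation of Theorem \ref{bgl} $(ii)$. It is obtained by gluing products $O_i\times\Delta$ along families of local automorphisms $g_{ij}(t)$ with $g_{ij}(0)=\mathrm{id}$. Along the rays of $\Delta$, these families are flows of time-dependent vector fields. By Step 3 they lift to holomorphic families $\wt g_{ij}(t)$ of local automorphisms of $Y$ over $B$. At a general point, $\wt g_{ij}$ is the only lift which preserves the members of $\cC$ and is the identity for $t=0$. So the lifts form a cocycle. After shrinking, they glue the products $h^{-1}(O_i)\times\Delta$ to a locally trivial deformation of $Y$, with morphisms $(f_t,h_t):Y_t\to B\times W_t$.

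The set $h(Z)$ is Moishezon and contains no curve, so it is finite. The deformation is a product over a neighbourhood of each point of $W$. It is therefore a deformation relative to $Z$.

By the product form of $\Omega$, the automorphism $\wt g_{ij}$ multiplies $\Omega$ by $h^*(g_{ij}^*\tau/\tau)^m$. Hence $mK_{Y_t}\simeq f_t^*A\otimes h_t^*(mK_{W_t})$. In the charts, $(f_t,h_t)$ coincides with $(f,h)$, so its image has dimension $\dim B+e$. When $t$ is small and $W_t$ is projective, the Stein factorization of $(f_t,h_t)$ satisfies Conditions $(*)$.
\end{proof}

\section{Deformation along the torus factor}

This section is devoted to the proof of the following statement.

\begin{prop}\label{torus}
Suppose that $l_b=0$ in \eqref{decomp} for almost every $b$. Then $Y$ is approximable in one step relative to every Moishezon subset $Z$.
\end{prop}

We shrink $B^\circ$, and $Y^\circ$ with it, whenever necessary.

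\begin{lemme}\label{cover}
There are an integer $q\geq0$ and a finite Galois cover $\wt Y\to Y$, \'etale over $Y^\circ$, with the following property. Let $\wt f:\wt Y\to\wt B$ be the Stein factorization of $\wt Y\to B$. Almost every fibre $\wt F$ of $\wt f$ has a quasi-\'etale cover $T\times P$ as in \eqref{decomp}, such that $\dim T=q$ and $T\to\Alb(\wt F)$ is an isogeny. Moreover $H^0(\wt F,T_{\wt F})=\Lie T$.
\end{lemme}

\begin{proof}
By stratification theory, we may assume that $Y^\circ\to B^\circ$ is a topological fibre bundle. The fundamental group $\Gamma$ of its fibre is finitely generated. We may also assume that $B^\circ$ is an Artin neighbourhood \cite[Expos\'e XI]{SGA4}. Then $B^\circ$ is aspherical and $\pi_1(B^\circ)$ is an iterated extension of finitely generated free groups. In particular $\Gamma$ is a normal subgroup of $\Pi=\pi_1(Y^\circ)$.

Let $\Gamma'\subset\Gamma$ be a characteristic subgroup of finite index. The group $\Pi/\Gamma'$ is built from the finite group $\Gamma/\Gamma'$ by successive semidirect products with finitely generated free groups. By Malcev's theorem it is residually finite. So $\Pi$ has a normal subgroup of finite index whose intersection with $\Gamma$ is $\Gamma'$. By the Grauert--Remmert theorem, it defines a normal finite Galois cover of $Y$. Choose one such cover for each of the countably many $\Gamma'$. Among them, take $\wt Y$ for which the irregularity $q\leq d$ of a general fibre $\wt F$ is maximal.

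For very general $b$, the cover $T_b\times P_b$ is dominated by a general fibre of one of the chosen covers. Also, every quasi-\'etale cover of $F_b$ has irregularity at most $\dim T_b$. Hence $q=\dim T_b$, and $\wt F$ has a cover $T\times P$ as stated.

The Galois closure $F'$ of $T\times P\to\wt F$ is dominated by another product of the same type. So its spaces of vector fields and of reflexive $1$-forms are $\Lie T$ and its dual. The Galois group acts trivially on the second space, because $\wt F$ has irregularity $q$. It thus acts trivially on the first, which proves the last assertion.
\end{proof}

From now on $G$ denotes the Galois group of $\wt Y\to Y$, and $\wt X\to\wt Y$ is the functorial resolution. We may assume that the inverse image $\wt B^\circ$ of $B^\circ$ is smooth, that $\wt X\to\wt B$ is a submersion over it, and that the fibres $\wt X_b$ resolve those of $\wt f$. For almost every $b$, the components of a general fibre of $\wt X_b\to\Alb(\wt X_b)$ are dominated by $P$. They are thus Moishezon, of dimension $d-q$, and have no $1$-forms. If $q=0$, then $Y$ is projective by Lemma \ref{fujiki}. So we assume $q>0$.

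The spaces $H_1(\wt X_b,\bQ)$ form a $G$-equivariant variation of Hodge structure $\bV$ of weight $-1$ on $\wt B^\circ$. The form $\int_{\wt X_b}a\wedge a'\wedge\omega^{d-1}$ on its dual gives it a flat $G$-invariant real polarization $\psi$. The word \emph{polarizable} will always mean polarizable over $\bQ$. Let $\bA\subset\bV$ be the sum of all polarizable subvariations. It is polarizable and $G$-stable.

\begin{lemme}\label{partner}
There are a $G$-equivariant polarizable variation $\bV'$ with a $G$-stable lattice, and an equivariant isomorphism $\theta_0:\bV_\bR\to\bV'_\bR$ of real variations, such that $\theta_0(\bA)\subset\bV'$.
\end{lemme}

\begin{proof}
The polarization $\psi$ gives a splitting $\bV_\bR=\bA_\bR\oplus(\bV/\bA)_\bR$ of real variations. On $\bV/\bA$, choose a rational flat $G$-invariant alternating form $\psi'$ close to $\psi$. Then $\psi'=\psi(a\,\cdot,\cdot)$, where $a$ is flat, equivariant, $\psi$-self-adjoint and close to the identity. Its square root $g$, defined by the power series, satisfies $\psi'=\psi(g\,\cdot,g\,\cdot)$. Transporting the Hodge decomposition by $g^{-1}$, we obtain a variation $(\bV/\bA)'$ on the same rational local system, polarized by $\psi'$. Put $\bV'=\bA\oplus(\bV/\bA)'$ and $\theta_0=\mathrm{id}\oplus g^{-1}$.
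\end{proof}

By \cite[4.4.3]{Del71}, there is a $G$-equivariant abelian scheme over $\wt B^\circ$ whose fibres satisfy $H^1(J_b,\bQ)=\bV'_b(-1)$. Let $\cJ\to\wt B$ be an equivariant smooth projective compactification, and let $\eta$ be a $G$-invariant rational ample class on $\cJ$. Let $\wh X$ be the functorial resolution of the main component of $\wt X\times_{\wt B}\cJ$. It is a compact K\"ahler $G$-manifold, with fibres $\wt X_b\times J_b$ over $\wt B^\circ$, and we have a diagram
$$\begin{CD}
\wh X @>\rho>> \wt X @>>> Y\\
@VVV @VVV @VVfV\\
\cJ @>>> \wt B @>>> B .
\end{CD}$$
Let $r:\wh X\to Y$ be the projective morphism in the top row. Put
$$H=H^2(\wh X,\bQ)^G,\qquad M=\rho^*H^2(\wt X,\bQ)^G,\qquad N=\ker\big(H\to H^2(r^{-1}(Z),\bQ)\big).$$

We are free to enlarge $Z$. We first add to it the image of one Moishezon fibre $R_0$ of $\wt X_b\to\Alb(\wt X_b)$ over a regular value, for some $b\in\wt B^\circ$. We then enlarge it until $N$ has the smallest possible dimension. Adding a point to $Z$ no longer changes $N$, so
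\begin{equation}\label{fibres}
\text{the classes of $N$ vanish on every fibre of $r$.}
\end{equation}
The set $r^{-1}(Z)$ is Moishezon. Let $\wh Z$ be the disjoint union of projective manifolds resolving its components. By \cite[Proposition 8.2.7]{Del74}, $N$ is also the kernel of $H\to H^2(\wh Z,\bQ)$. So $N$ is a sub-Hodge structure and $H/N$ is polarizable.

Restrict a class of $H$ to $\wt X_b\times J_b$ and take its K\"unneth component in $H^1\otimes H^1$. This defines a morphism of Hodge structures
$$k:H\longrightarrow E=\Hom_G(\bV,\bV')(-1),$$
where $\Hom_G$ denotes equivariant homomorphisms of local systems, with the Hodge structure given by the theorem of the fixed part. The map $k$ is surjective by the global invariant cycle theorem \cite[4.1.1]{Del71}.

\begin{lemme}\label{poincare}
There is a class $\theta\in H+N_\bR$ of type $(1,1)$ such that $k(\theta)=\theta_0$ and $\int_{J_b}\theta\,\eta^{q-1}=0$.
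\end{lemme}

\begin{proof}
The trace pairing identifies the dual of $\Hom_G(\bV,\bV')$ with $\Hom_G(\bV',\bV)$. Indeed, the Hodge components of a flat homomorphism are flat, and so are their adjoints for the Hodge metrics. The annihilator $Q$ of $k(N)$ is, up to a twist, dual to a quotient of $H/N$, so it is polarizable. The image of $Q\otimes\bV'\to\bV$ is then polarizable and lies in $\bA$. As $\theta_0$ is rational on $\bA$, the number $\tr(\theta_0\circ w)$ is rational for every $w\in Q$. Thus the image of $\theta_0$ in $(E/k(N))_\bR$ is a rational Hodge class.

By semisimplicity, it lifts to a rational Hodge class in $H/N$, and then to a real $(1,1)$-class $\theta_1\in H+N_\bR$. The difference $k(\theta_1)-\theta_0$ is a real $(1,1)$-class in $k(N)_\bR$, so it is the image of a real $(1,1)$-class in $N_\bR$. Subtracting the latter from $\theta_1$ gives $k(\theta)=\theta_0$. By \eqref{fibres}, the number $\int_{J_b}\theta\,\eta^{q-1}$ is rational. We make it zero by subtracting a rational multiple of $\eta$.
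\end{proof}

A local vector field of $Y$ tangent to the fibres of $f$ preserves $f^{-1}(B\setminus B^\circ)$, so it is tangent to the branch divisor of $\wt Y\to Y$. It therefore lifts to $\wt Y$ and to $\wt X$. Letting it act trivially on $\cJ$, we also lift it to $\wh X$. These lifts are $G$-invariant, and we denote them by the same letter.

\begin{lemme}\label{fields}
There is a $\bC$-linear morphism of sheaves $(R^1r_*\bC)^G\to T_Y$, $s\mapsto v_s$, whose values commute and are tangent to the fibres of $f$, and such that $v_s\con\theta$ is the image of $s$ in $R^1r_*\cO_{\wh X}$.
\end{lemme}

\begin{proof}
Let $\mathfrak a=\wt f_*T_{\wt Y/\wt B}$. By Lemma \ref{cover} and generic base change, the sections of $\mathfrak a$ commute, and we may assume that $\mathfrak a|_{\wt B^\circ}$ is the vector bundle with fibres $\Lie\Alb(\wt X_b)=\bV_b^{-1,0}$. Contraction with $\theta$, followed by restriction to $J_b$, is then the isomorphism
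\begin{equation}\label{lie}
\mathfrak a_b\longrightarrow H^1(J_b,\cO_{J_b})
\end{equation}
induced by $\theta_0$.

Let $O\subset Y$ be open and $s\in H^1(r^{-1}(O),\bC)^G$. For $x\in\wt X$ over $O\cap Y^\circ$, with image $b\in\wt B^\circ$, restrict $s$ to $\rho^{-1}(x)=J_b$. Let $w_x\in\mathfrak a_b$ correspond by \eqref{lie} to its $(0,1)$-part, and put $v_s(x)=w_x(x)$. Locally in $x$, the restriction of $s$ is a flat section of $\bV'_\bC$, so $v_s$ is locally the restriction of a section of $\mathfrak a$. The fields $v_s$ are thus holomorphic and commute. They are $G$-invariant, so they descend to $O\cap Y^\circ$.

We show that $v_s$ is $L^2$ on every small $O'\Subset O$. Represent $s$ by a smooth closed $1$-form. It is bounded on $r^{-1}(O')$ for a K\"ahler metric of $\wh X$, and the fibres $\rho^{-1}(x)$ have constant volume. So the Hodge norm of $s|_{\rho^{-1}(x)}$, for the flat polarization defined by this metric, is bounded over $O'$. The Hodge metrics of two flat real polarizations of one variation differ by a flat endomorphism, so they are uniformly equivalent. Hence $w_x$ is bounded for the Hodge norm of $\psi$.

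Consider a fibre covered by $T\times P$ as in Lemma \ref{cover}. The class of $\omega$ on $T\times P$ is a sum $\omega_T+\omega_P$, with $\omega_T$ a constant K\"ahler form. For $a\in H^{1,0}(\wt X_b)$, the K\"unneth formula gives
$$\int_{\wt X_b}ia\wedge\overline a\wedge\omega^{d-1}=\frac1d\,|a|^2_{\omega_T}\int_{\wt X_b}\omega^d .$$
The last integral does not depend on $b$. So $|w_x|^2_{\omega_T}\leq C_2$, with $C_2$ independent of $x$ and $b$. If $e_1,\dots,e_q$ is an $\omega_T$-orthonormal basis of $\Lie T$, we get $|v_s|_\omega^2\leq C_2\sum_j|e_j|^2_\omega$ over $O'$.

The probability measure induced by $\mu$ on the fibre lifts to the product of the Haar measure of $T$ and a measure on $P$. The mean of $|e_j|^2_\omega$ on each $T\times\{p\}$ is $|e_j|^2_{\omega_T}=1$. If $f(O')\subset U$, Fubini's theorem now gives
$$\int_{O'}|v_s|^2_\omega\,d\mu\leq q\,C_2\,\mu(f^{-1}(U))<\infty .$$
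Thus $v_s$ extends to $O$.

By \eqref{lie}, the section $v_s\con\theta$ and the image of $s$ agree over $Y^\circ$. Both are sections of $(R^1r_*\cO_{\wh X})^G$, which is torsion-free by Lemma \ref{torsion} applied to $\wh X/G\to Y$. So they agree on $O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torus}]
\textbf{Step 1}: Construction of the deformation.

Let $\gamma_1,\dots,\gamma_p$ be a basis of $N$. By \eqref{fibres} and the Leray spectral sequence, $\gamma_a$ defines a class in $H^1(Y,(R^1r_*\bC)^G)$. Represent these classes by cocycles $(s^a_{ij})$ on a finite open cover $(O_i)$ of $Y$. As the fields of Lemma \ref{fields} commute, the local automorphisms
$$\exp\Big(\sum_at_a\,v_{s^a_{ij}}\Big),\qquad t\in(\bC^p,0),$$
form a cocycle. After shrinking, they glue the products $O_i\times\Delta$ to a locally trivial deformation $(Y_t)$ of $Y$. Their lifts define $G$-equivariant deformations $\rho_t:\wh X_t\to\wt X_t$ over $Y_t$. The morphisms to $\cJ$ and to $\wt B$ are preserved, and the fibre of $\wh X_t$ over $b\in\wt B^\circ$ is $\wt X_{t,b}\times J_b$. For small $t$ all these varieties are K\"ahler.

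The classes $\gamma_a$ vanish on $r^{-1}(O)$ for some neighbourhood $O$ of $Z$. So the cocycles are coboundaries on $O$. Exponentiating the corresponding cochains trivializes the three deformations over a smaller neighbourhood. In particular $(Y_t)$ is a deformation relative to $Z$.

Let $\xi_a\in H^1(\wh X,T_{\wh X})$ be the Kodaira--Spencer class of $\partial/\partial t_a$. It comes from the cocycle $(v_{s^a_{ij}})$ with values in $r_*T_{\wh X}$. So $\xi_a\con\theta$, like $\gamma_a^{0,2}$, maps to zero in $H^0(Y,R^2r_*\cO_{\wh X})$. By Lemma \ref{fields}, these two invariant classes have the same image in $H^1(Y,R^1r_*\cO_{\wh X})$, up to sign. Since $(r_*\cO_{\wh X})^G=\cO_Y$, they agree up to sign modulo $r^*H^2(Y,\cO_Y)$. Hence
\begin{equation}\label{derivative}
\xi_a\con\theta\equiv\pm\gamma_a^{0,2}\pmod{M^{0,2}} .
\end{equation}

\textbf{Step 2}: The density argument.

We use a variant of Green's criterion \cite[Proposition 5.20]{Voi03}. Let $F_t^\bullet$ be the Hodge filtration of $H_\bC$ defined by $\wh X_t$. Both $M$ and $N$ are sub-Hodge structures for all $t$. The Hodge structure of $H/N$ is constant, because the fixed manifold $\wh Z$ maps holomorphically to every $\wh X_t$. Let $\mathcal N_t$ be the image of $N_\bC$ in $H_\bC/(F^1_t+M_\bC)$. These spaces form a holomorphic vector bundle on $\Delta$.

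A class $\alpha\in\theta+N_\bR$ is of type $(1,1)$ in $H/N$ for all $t$. So its image $\Phi(t,\alpha)$ in $H_\bC/(F^1_t+M_\bC)$ lies in $\mathcal N_t$. We have $\Phi(0,\theta)=0$. By Griffiths' formula and \eqref{derivative}, the derivative of $\Phi(\cdot,\theta)$ at $0$ maps onto $\mathcal N_0$. Rational classes are dense in $\theta+N_\bR$, since $\theta\in H+N_\bR$. By the implicit function theorem, there are pairs $(t,\alpha)$ arbitrarily close to $(0,\theta)$ with $\alpha$ rational and $\Phi(t,\alpha)=0$. For such a pair,
\begin{equation}\label{split}
\alpha=\alpha_0+\rho_t^*\delta,\qquad\alpha_0\in H^{1,1}(\wh X_t,\bR),\quad\delta\in H^2(\wt X_t,\bR).
\end{equation}
Moreover $k(\alpha)$ is invertible, being close to $\theta_0$, and $\int_{J_b}\alpha\,\eta^{q-1}=0$ by \eqref{fibres}.

\medskip
\textbf{Step 3}: For such a pair, $Y_t$ is projective.

Consider the rational class $\lambda=-\rho_{t*}(\alpha^2\eta^{q-1})$ on $\wt X_t$. By \eqref{split} and the vanishing of $\int_{J_b}\alpha\,\eta^{q-1}$, it equals $-\rho_{t*}(\alpha_0^2\eta^{q-1})$. So it is of type $(1,1)$, and a multiple of it is the class of a line bundle $\Lambda$.

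By the same vanishing, the restriction of $\lambda$ to $\wt X_{t,b}$ depends only on the component $\alpha_{11}$ of $\alpha$ in $H^1(\wt X_{t,b})\otimes H^1(J_b)$. This component is of type $(1,1)$ by \eqref{split}. It is nondegenerate for one $b\in\wt B^\circ$, hence for all. Write $\eta|_{J_b}=i\sum dw_j\wedge d\overline w_j$. Then
$$\alpha_{11}=i\sum_j(a_j\wedge d\overline w_j+dw_j\wedge\overline a_j)$$
for a basis $(a_j)$ of $H^{1,0}(\wt X_{t,b})$, and $\lambda|_{\wt X_{t,b}}$ is a positive multiple of $i\sum a_j\wedge\overline a_j$. It is thus the pull-back of an ample class on $\Alb(\wt X_{t,b})$. The Albanese map is still surjective, because $\bigwedge^{2q}H^1\to H^{2q}$ is still nonzero.

Twist a high power of $\Lambda$ by a sufficiently ample line bundle from $\wt B$. After a modification and a Stein factorization, its sections define a fibration $g$ of $\wt X_t$ over a projective variety. The general fibres of $g$ are bimeromorphic to components of Albanese fibres of the $\wt X_{t,b}$, and have dimension $d-q$.

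Now $\wt X_t$ contains a neighbourhood of $R_0$ in $\wt X$, compatibly with the maps to $\wt B$. Almost every point close to $R_0$ lies on a connected Moishezon manifold of dimension $d-q$ without $1$-forms, contained in this neighbourhood and in a fibre over $\wt B^\circ$. Such a manifold is contracted by the Albanese map of $\wt X_{t,b}$. So some smooth fibre of $g$ is bimeromorphic to one of them. By Lemma \ref{fujiki}, $\wt X_t$ is Moishezon. Hence $Y_t$ is Moishezon, and therefore projective.
\end{proof}

\section{Deformation of K\"ahler manifolds relative to Moishezon subsets}

\begin{proof}[Proof of Theorem \ref{relative}]
We show by induction on $d=\dim Y-\dim B$ that $d$ steps suffice. If $d=0$, then $Y$ is Moishezon, hence projective. If $d>0$, the hypothesis of one of Propositions \ref{parabolic}, \ref{elliptic} and \ref{torus} holds. In the first case we apply the induction hypothesis to $Y$ with its new fibration. In the second we apply it to the $Y_{t_i}$. In the third, one step is enough.
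\end{proof}

Two more lemmas allow us to return to manifolds.

\begin{lemme}\label{transport}
Let $X$ be a compact K\"ahler manifold, $Z\subsetneq X$ a Moishezon subset, and $\varphi:X\dashrightarrow Y$ a bimeromorphic map to a normal compact variety which is an open embedding on $X\setminus Z$. Then $Z'=Y\setminus\varphi(X\setminus Z)$ is a Moishezon subset. If $Y$ is approximable relative to $Z'$, then $X$ is approximable relative to $Z$.
\end{lemme}

\begin{proof}
Let $p_1$ and $p_2$ be the projections of the graph. The fibres of $p_2$ are connected, so $Z'=p_2(p_1^{-1}(Z))$, which is Moishezon. If $O'$ is a neighbourhood of $Z'$, then $O=Z\cup\varphi^{-1}(O'\setminus Z')$ is a neighbourhood of $Z$.

Given a deformation of $Y$ containing $O'\times\Delta$, remove $Z'\times\Delta$ and glue in $O\times\Delta$. The result is a deformation of $X$ relative to $Z$. For small $t$, the fibre $X_t$ is K\"ahler and has a map to $Y_t$ with the same properties as $\varphi$. If $Y_t$ is projective, then $X_t$ is Moishezon, hence projective. We conclude by induction on the number of steps.
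\end{proof}

\begin{lemme}\label{baselocus}
Let $X$ be a compact K\"ahler manifold such that $K_X$ is nef outside an analytic subset $Z$. Then $Z$ contains the stable base locus of $K_X$, and the map $X\dashrightarrow Y$ of Theorem \ref{mmp} is an open embedding on $X\setminus Z$.
\end{lemme}

\begin{proof}
The bundle $K_X$ is pseudo-effective, so Theorem \ref{mmp} applies. On a common resolution we have $p_1^*K_X=p_2^*K_Y+E$, where $E\geq0$ is $p_2$-exceptional. By \eqref{negpart}, $E=N_\sigma(p_1^*K_X)$. The metrics of Definition 1 show that the minimal multiplicity of $p_1^*K_X$ vanishes along every prime divisor not contained in $p_1^{-1}(Z)$. So $E$ lies over $Z$. Since $K_Y$ is semiample, some system $|mK_X|$ has no base point on $X\setminus Z$.

Let $X_i$ be the successive models. They have the same pluricanonical sections. If $X\setminus Z$ is an open subset of $X_i$, then it meets no curve of negative $K_{X_i}$-degree, since such a curve lies in the base locus. It is therefore disjoint from the exceptional locus of the next contraction, and it is an open subset of $X_{i+1}$.
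\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $Z=X$, then $X$ is projective, so we assume $Z\neq X$. In case $(1)$, the model $Y$ of Lemma \ref{baselocus} satisfies Conditions $(*)$ with its Iitaka fibration. Theorem \ref{relative} and Lemma \ref{transport} show that $X$ is approximable relative to $Z$.

In case $(2)$, Lemma \ref{transport} allows us to assume that $-K_X$ is nef. Let $g:X\to Y$ be the bundle of Theorem \ref{antinef}. The line bundle $K_Y$ is torsion, so Theorem \ref{relative} applies with $B$ a point, and $Y$ is approximable relative to $g(Z)$. As in \cite{Cao15,NW}, a deformation of $Y$ induces one of $X$, defined by the same representation of $\pi_1(Y)$. If the first contains $O\times\Delta$, then the second contains $g^{-1}(O)\times\Delta$. For small $t$ the fibre $X_t$ is K\"ahler, and by Lemma \ref{fujiki} it is projective when $Y_t$ is. Induction on the number of steps shows that $X$ is approximable relative to $Z$.

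A deformation of a manifold relative to $Z$ has a differentiable trivialization which agrees with the given one near $Z$. By induction on the number of steps, $J$ is therefore a $C^\infty$ limit of projective structures $J_i$, each equal to $J$ near $Z$. By Kuranishi's theorem, the $(X,J_i)$ are, for large $i$, fibres of the Kuranishi family over points tending to the origin. Resolve the reduced base, lift these points and pass to a convergent subsequence. A polydisc around the limit gives the family $\mathcal X\to\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimtwo}]
By Lemma \ref{baselocus}, the stable base locus $Z$ of $K_X$ has dimension at most $2$. The metric defined by a suitable pluricanonical system shows that $K_X$ is nef outside $Z$. It remains to prove that every two-dimensional component $V$ of $Z$ is Moishezon.

As $K_Y$ is semiample, $X\dashrightarrow Y$ is not an isomorphism at a general point of $V$. Let $X_i$ be the first model on which the strict transform $V_i$ lies in the exceptional locus of the next contraction. This locus is covered by contracted rational curves (\cite{Kaw91}, and \cite{Fujino} in the analytic case). These curves lie in the stable base locus of $K_{X_i}$, which coincides with $V_i$ near a general point of $V_i$. So $V$ is uniruled. A uniruled compact K\"ahler surface is projective, hence $V$ is Moishezon and the Main Theorem applies.
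\end{proof}

\begin{Remark}
When the stable base locus of $K_X$ is not Moishezon, $X$ may or may not have small projective deformations, and we do not give a criterion. Nor do we treat the hypothesis that $-K_X$ is merely nef outside $Z$. In the Main Theorem, the neighbourhood on which $J_i=J$ is allowed to depend on $i$.
\end{Remark}

\end{document}
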